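\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\sPD}{\mathscr{PD}}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfe}{\mathbf e}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfD}{\mathsf D}
\newcommand{\Hk}{\mathrm H}
\newcommand{\hw}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\title{A short solution of the Capelli problem for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

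\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Sahi and Salmasian on invariant
differential operators on the supersymmetric square $W:=\sS^2(V)$.

We first show that every $\gl(V)$-invariant operator of order at most $d$
comes from a central element of degree at most $d$ in the enveloping algebra.
The proof needs no coordinates and no generators of the centre.

For $V=\C^{m|2n}$, we then show that the top homogeneous part of the
eigenvalue polynomial $c_\lambda$ of a Capelli operator is the spherical
polynomial $d_\lambda$. This follows from one elementary lemma on open orbits.
It does not use the first result, the existence of spherical vectors, or a
restriction theorem.

Finally, we characterize $c_\lambda$ by its zeros, and we identify it with a
shifted super Jack polynomial by observing that the eigenvalues do not depend
on $m$ and $n$.
\end{abstract}

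\section{Introduction}

The Capelli identity expresses an invariant differential operator on square
matrices as the image of a central element of $\bfU(\gl(n))$. Howe and Umeda
\cite{HU} asked for which multiplicity-free $\g g$-spaces $W$ every invariant
differential operator comes from the centre $\bfZ(\g g)$ of $\bfU(\g g)$. This
is the \emph{abstract Capelli problem}.

A second problem originates in work of Kostant and Sahi \cite{KoS}, \cite{Sa}.
Each irreducible summand $V_\lambda$ of the polynomial algebra $\sP(W)$
determines an invariant operator $D_\lambda$, and one asks for its spectrum.
The spectrum is given by a polynomial $c_\lambda$ in the highest weight. For
symmetric matrices, $c_\lambda$ is a shifted Jack polynomial, and its top
homogeneous part is a spherical polynomial \cite{KnS}, \cite{OOJack}.

Sahi and Salmasian \cite{SS} solved both problems for $\g g:=\gl(V)$ acting on
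$W:=\sS^2(V)$, where $V$ is a superspace. Our goal is to give simpler proofs
of their theorems, in the same generality and with the same normalizations.
The first is the filtered abstract Capelli theorem for $V=\C^{m|n}$
\cite[Thm 3.9]{SS}, which is Theorem \ref{thm-abstract} below. The others
concern $V=\C^{m|2n}$. The central one \cite[Thm 5.8]{SS} says that the top
homogeneous part of $c_\lambda$ is the spherical polynomial $d_\lambda$ of
$(\gl(m|2n),\g{osp}(m|2n))$; this is Theorem \ref{thm-main}. We also prove the
characterization of $c_\lambda$ \cite[Thm 5.9]{SS} and its relation with the
polynomials of Sergeev and Veselov \cite[Thm 6.5]{SS}, in Theorems
\ref{thm-unique} and \ref{thm-SV}. We do not discuss the action on
$V\otimes V^*$, which is reduced in \cite[App.~B]{SS} to work of Molev
\cite{Mo}.

The original proof of Theorem \ref{thm-main} has four ingredients: the abstract
Capelli theorem, the existence of spherical vectors \cite[Prop.~4.6]{SS}, a
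calculation of symbols along the Iwasawa decomposition \cite[Lemma 5.7]{SS},
and the injectivity of restriction to a Cartan subspace \cite[App.~A]{SS}.
Later, Sahi, Salmasian and Serganova \cite{SSS} treated surjectivity and the
eigenvalue formula for Jordan superalgebras. Their uniform argument relies on
the image of the Harish-Chandra homomorphism of a Lie superalgebra and on the
structure theory of \cite{SV}. Other Borel subalgebras are considered in
\cite{CNS}. For $\g q(n)$, the spherical polynomials are determined in
\cite{ASS} as a consequence of the eigenvalue formula.

The article is organized as follows. Section \ref{sec-notation} fixes notation
and states the classical facts about tensor representations that we use.
Section \ref{sec-abstract} solves the abstract Capelli problem. Sections
\ref{sec-pair} and \ref{sec-main} contain the proof of Theorem \ref{thm-main},
which is independent of Section \ref{sec-abstract}. Section \ref{sec-SV}
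treats the Sergeev--Veselov polynomials.

Our proof of Theorem \ref{thm-main} uses none of the four ingredients above.
At a point of the open Borel orbit, a differential operator agrees with an
element of the enveloping algebra of the Borel subalgebra. This gives
$c_\lambda$ together with its part of degree $|\lambda|$. It also shows that
highest weight vectors do not vanish at that point. One coefficient of
$d_\lambda$ is a product of two such values, so $d_\lambda\neq0$. For Theorem
\ref{thm-abstract}, we view a permutation in $S_d$ as an invariant tensor in
$\g g^{\otimes d}$ and multiply it out in $\bfU(\g g)$. The symbol of the
resulting central element is represented by the same permutation. Thus the
Gelfand elements, the reduction to cycles and the sign calculations of
\cite[Sec.~3]{SS} are not needed.

Several of these ideas have earlier sources. The induction on the order and the
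use of Schur--Weyl duality in Section \ref{sec-abstract} follow \cite{SS} and
\cite[Sec.~5.7.1]{GW}. Lemma \ref{lem-cosets} is a weak form of
\cite[Prop.~3.6]{SS}, proved with the graph of \cite[Ch.~VII, \S2]{Ma}. Central
elements attached to permutations are well known; see for example \cite{LW}.
Reading eigenvalues and their top terms off the open Borel orbit is Knop's
method for ordinary multiplicity-free spaces \cite{Kn}, and the factorization
of the extreme coefficient is familiar for ordinary spherical functions. In the
super setting, open orbits are used in \cite{ASS} and \cite{SSS}, and their
connection with nonvanishing of highest weight functions is studied in
\cite{Sh}. The passage through the symmetric group in Section \ref{sec-SV} is
in the spirit of \cite{OOSchur} and \cite{Mo}. Our contribution is to show that
these elementary tools suffice.

\section{Notation}\label{sec-notation}

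Vector spaces are complex and $\mathbb Z_2$-graded. Tensor products of maps and
of algebras, and permutations of tensor factors, obey the sign rule. For a
finite dimensional space $M$, let $\sS^d(M)$ be the space of $S_d$-invariants
in $M^{\otimes d}$. The product in $\sS(M):=\bigoplus_d\sS^d(M)$ is the tensor
product followed by averaging. Set $\sP(M):=\sS(M^*)$.

For $w\in M$, let $\partial_w$ be the superderivation of $\sP(M)$ with
$\partial_wy=(-1)^{|w|}y(w)$ for $y\in M^*$. Extend $\partial$ multiplicatively
to $\sS(M)$. The map $\sfm(a\otimes b):=a\partial_b$ is a linear isomorphism
from $\sP(M)\otimes\sS(M)$ onto the algebra $\sPD(M)$ of differential operators
with polynomial coefficients. Let $\sPD^d(M)$ consist of the operators of order
at most $d$, with $\sPD^{-1}(M)=0$. The \emph{symbol} $\sfs_d(D)$ of
$D\in\sPD^d(M)$ is the component of $\sfm^{-1}(D)$ in $\sP(M)\otimes\sS^d(M)$.
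Symbols are multiplicative: $\sfs_{d+d'}(DD')=\sfs_d(D)\sfs_{d'}(D')$.

An even vector $w\in M$ defines an algebra homomorphism $\sP(M)\to\C$, written
$f\mapsto f(w)$. In the same way, elements of $\sS(M)\cong\sP(M^*)$ can be
evaluated at an even $\eta\in M^*$. Hence $F\in\sP(M)\otimes\sS(M)$ has values
$F(w,\cdot)\in\sS(M)$, $F(\cdot,\eta)\in\sP(M)$ and $F(w,\eta)\in\C$, and
\begin{equation}\label{eq-freeze}
(\sfm(F)f)(w)=(\partial_{F(w,\cdot)}f)(w).
\end{equation}

If $M$ is a module for a Lie superalgebra $\g l$, then $\sfm$ is equivariant.
The action on $\sP(M)$ gives a homomorphism $\check\rho:\bfU(\g l)\to\sPD(M)$,
which sends the $d$-th term $\bfU^d(\g l)$ of the standard filtration into
$\sPD^d(M)$. For $x_1,\ldots,x_d\in\g l$ and even $w\in M$,
\begin{equation}\label{eq-symbol}
\sfs_d\big(\check\rho(x_1\cdots x_d)\big)(w,\cdot)=(-x_1w)\cdots(-x_dw).
\end{equation}
For $d=1$ this is the definition of the contragredient action, and the general
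case follows by multiplicativity.

Let $V:=\C^{m|n}$ have basis $\bfe_1,\ldots,\bfe_{m+n}$, with the even vectors
first. Let $E_{i,j}$ be the matrix units of $\g g:=\gl(V)$, and let
$\g g=\g n^-\oplus\g h\oplus\g n^+$ be the usual triangular decomposition. Write
$\eps_i\in\g h^*$ for the weight of $\bfe_i$. Set $\g b:=\g h\oplus\g n^+$ and
$\g b^-:=\g h\oplus\g n^-$. Highest weights refer to $\g b$.

Let $\Hk_{m,n}$ be the set of partitions $\nu$ with $\nu_{m+1}\le n$. We write
$\nu'$ for the transpose of $\nu$ and $[\nu]$ for the corresponding irreducible
$S_{|\nu|}$-module, and we set $a_+:=\max\{a,0\}$. Let $B_d\subseteq S_{2d}$ be
the group of permutations that preserve the set of pairs
$\{1,2\},\ldots,\{2d-1,2d\}$. We use two classical results.

\medskip\noindent\textbf{Schur--Weyl duality}
(\cite{Se}, \cite{BR}; see also \cite[Sec.~2.4 and Ch.~3]{CW}).
As modules for $\g g$ and $S_k$,
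\begin{equation}\label{eq-SW}
V^{\otimes k}\cong\bigoplus_\nu L_\nu\otimes[\nu]
\quad\text{and dually}\quad
V^{*\otimes k}\cong\bigoplus_\nu L_\nu^*\otimes[\nu],
\end{equation}
where $\nu\in\Hk_{m,n}$ and $|\nu|=k$. The $\g g$-invariant endomorphisms of
these spaces are spanned by the permutations. The $L_\nu$ are pairwise
non-isomorphic irreducible modules, with highest and lowest weights
\[
\sum_{i=1}^m\nu_i\eps_i+\sum_{j=1}^n(\nu'_j-m)_+\eps_{m+j}
\quad\text{and}\quad
\sum_{i=1}^m(\nu_{m+1-i}-n)_+\eps_i+\sum_{j=1}^n\nu'_{n+1-j}\eps_{m+j}.
\]

\noindent\textbf{Thrall's rule} (\cite[Ch.~VII, \S2]{Ma}).
For $|\nu|=2d$, the space $[\nu]^{B_d}$ is a line if all parts of $\nu$ are
even, and is zero otherwise.

\section{The abstract Capelli theorem for $\sS^2(V)$}\label{sec-abstract}

In this section $V:=\C^{m|n}$ is arbitrary and $W:=\sS^2(V)$. We identify $W^*$
with $\sS^2(V^*)$, and $\g g$ with $\End(V^*)$ through the contragredient
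action. If $\sfp_k\in\C[S_{2k}]$ is the average of the elements of $B_k$, then
$\sP^k(W)=\sfp_kV^{*\otimes2k}$.

For $T\in\End(V^{*\otimes2d})$, let $\sfD(T)$ be the operator on $\sP(W)$ that
vanishes in degrees less than $d$ and satisfies
\begin{equation}\label{eq-D}
\sfD(T)f:=\frac{k!}{(k-d)!}\,\sfp_k(T\otimes1)f
\quad\text{for }f\in\sP^k(W),\ k\ge d.
\end{equation}
Since $B_d\subseteq B_k$, we have
\begin{equation}\label{eq-biinv}
\sfD(hTh')=\sfD(T)\quad\text{for }h,h'\in B_d.
\end{equation}
Below, $\equiv$ denotes congruence modulo $\sPD^{d-1}(W)$.

\begin{lem}\label{lem-leibniz}
The following statements hold.
\begin{itemize}
\item[\upshape(i)] If $D\in\sfm(\sP^d(W)\otimes\sS^d(W))$, then
$D=\frac1{d!}\sfD(D\sfp_d)$.
\item[\upshape(ii)] If $x_1,\ldots,x_d\in\g g$, then
$\check\rho(x_1\cdots x_d)\equiv
2^d\,\sfD(x_1\otimes1\otimes\cdots\otimes x_d\otimes1)$.
\end{itemize}
\end{lem}

\begin{proof}
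Given $T_1,\ldots,T_d\in\End(V^{*\otimes2})$, define
$A_i\in\sP^1(W)\otimes\sS^1(W)$ by requiring that $\sfm(A_i)$ act on $W^*$ as
$\sfp_1T_i$. Then
\begin{equation}\label{eq-leibniz}
\sfD(T_1\otimes\cdots\otimes T_d)=\sfm(A_1\cdots A_d).
\end{equation}
This is the Leibniz rule. Both sides act on a product of $k$ elements of $W^*$
by choosing $d$ distinct factors in order, applying
$\sfp_1T_1\otimes\cdots\otimes\sfp_1T_d$ to them, and summing over the
$k!/(k-d)!$ choices.

The $A_i$ are arbitrary, so every $D$ as in (i) is of the form $\sfD(T)$. Then
$D\sfp_d=d!\,\sfp_dT\sfp_d$, and (i) follows from \eqref{eq-biinv}. An element
$x\in\g g$ acts on $W^*$ as $2\sfp_1(x\otimes1)$. Thus for
$T_i:=2(x_i\otimes1)$ we have $A_i=\sfs_1(\check\rho(x_i))$, and (ii) follows
from \eqref{eq-leibniz} and the multiplicativity of symbols.
\end{proof}

\begin{lem}\label{lem-cosets}
For every $\sigma\in S_{2d}$ there are $h,h'\in B_d$ such that $h\sigma h'$
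fixes $2,4,\ldots,2d$.
\end{lem}

\begin{proof}
For $1\le i\le d$, join $2i-1$ to $2i$ by a red edge, and join
$\sigma^{-1}(2i-1)$ to $\sigma^{-1}(2i)$ by a blue edge. Each vertex lies on
one edge of each colour, so the graph is a union of cycles of even length. Take
every other vertex of each cycle, and call these vertices $a_1,\ldots,a_d$.
Each of the sets $\{a_i\}$ and $\{\sigma(a_i)\}$ contains exactly one member of
every pair. Hence there are $h,h'\in B_d$ with $h'(2i)=a_i$ and
$h(\sigma(a_i))=2i$ for all $i$.
\end{proof}

\begin{thm}\label{thm-abstract}
For every $d\ge0$,
$\ \sPD^d(W)^{\g g}=\check\rho\big(\bfZ(\g g)\cap\bfU^d(\g g)\big)$.
\end{thm}

\begin{proof}
The inclusion $\supseteq$ is clear. By induction on $d$, it is enough to show
that each $D\in\sPD^d(W)^{\g g}$ is congruent to an element of the right hand
side.

\medskip\noindent\textbf{Step 1.}
The symbol $\sfs_d(D)$ is invariant. The identity matrix acts on
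$\sP^k(W)\otimes\sS^d(W)$ by $2(d-k)$, so this symbol lies in
$\sP^d(W)\otimes\sS^d(W)$. Lemma \ref{lem-leibniz}(i), applied to
$\sfm(\sfs_d(D))$, gives $D\equiv\sfD(T)$ for an invariant
$T\in\End(V^{*\otimes2d})$. By Schur--Weyl duality, $T$ is a linear combination
of permutations. By \eqref{eq-biinv} and Lemma \ref{lem-cosets}, it remains to
treat $\sfD(\sigma)$ when $\sigma$ fixes $2,4,\ldots,2d$.

\medskip\noindent\textbf{Step 2.}
Such a $\sigma$ acts as a permutation $\tau\in\End(V^{*\otimes d})$ on the
factors in positions $1,3,\ldots,2d-1$, and as the identity on the others. In
other words, it is the image of $\tau$ under the map
\[
\End(V^{*\otimes d})=\g g^{\otimes d}\to\End(V^{*\otimes2d}),\qquad
x_1\otimes\cdots\otimes x_d\mapsto x_1\otimes1\otimes\cdots\otimes x_d\otimes1.
\]
Let $z$ be the image of $\tau$ under multiplication
$\g g^{\otimes d}\to\bfU^d(\g g)$. Since $\tau$ is invariant and multiplication
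is equivariant, $z$ is central. By Lemma \ref{lem-leibniz}(ii),
$\sfD(\sigma)\equiv\check\rho(2^{-d}z)$.
\end{proof}

\section{Open orbits and the superpair $\big(\gl(m|2n),\g{osp}(m|2n)\big)$}
\label{sec-pair}

We begin with a general lemma.

\begin{lem}\label{lem-open}
Let $M$ be a finite dimensional module for a Lie superalgebra $\g l$, and let
$w\in M$ be an even vector with $\g lw=M$.
\begin{itemize}
\item[\upshape(i)] For every $D\in\sPD^d(M)$ there is $u\in\bfU^d(\g l)$ such
that
\[
\sfs_d(\check\rho(u))(w,\cdot)=\sfs_d(D)(w,\cdot)
\quad\text{and}\quad
(\check\rho(u)f)(w)=(Df)(w)\ \text{ for all }f\in\sP(M).
\]
\item[\upshape(ii)] If $0\neq f\in\sP(M)$ spans an $\g l$-stable line, then
$f(w)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The products in \eqref{eq-symbol} span $\sS^d(M)$, so some
$u'\in\bfU^d(\g l)$ satisfies the first condition. By \eqref{eq-freeze}, there
is $b\in\sS(M)$ of degree less than $d$ such that
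$(Df-\check\rho(u')f)(w)=(\partial_bf)(w)$ for all $f$. If $d=0$, then $b=0$
and we are done. Otherwise, induction applied to $\partial_b$ gives
$u''\in\bfU^{d-1}(\g l)$, and we take $u:=u'+u''$.

(ii) Choose $b\in\sS(M)$ with $\partial_bf=1$. By (i),
$(\check\rho(u)f)(w)=1$ for some $u\in\bfU(\g l)$. But $\check\rho(u)f$ is a
multiple of $f$.
\end{proof}

For the rest of the paper, $V:=\C^{m|2n}$ and $W:=\sS^2(V)$. The nonzero
products $\bfe_i\bfe_j$ with $i\le j$ form a basis of $W$, and their weights
are distinct. We single out the following basis vectors $w_i$, of weights
$\omega_i$:
\[
w_k:=\bfe_k^2,\quad\omega_k:=2\eps_k,\qquad
w_{m+l}:=\bfe_{m+2l-1}\bfe_{m+2l},\quad
\omega_{m+l}:=\eps_{m+2l-1}+\eps_{m+2l},
\]
where $1\le k\le m$ and $1\le l\le n$. Let $w_i^*$ be the corresponding members
of the dual basis of $W^*$, and set
\[
w_\circ:=w_1+\cdots+w_{m+n},\qquad\beta:=w_1^*+\cdots+w_{m+n}^*.
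\]
Then $\beta$ is the standard even supersymmetric form on $V$, and its
stabilizer is $\g k:=\g{osp}(m|2n)$.

Let $j\mapsto j^\dagger$ be the involution that fixes $1,\ldots,m$ and exchanges
$m+2l-1$ with $m+2l$. The only term of $w_\circ$ that involves $\bfe_j$ is
$\pm\bfe_j\bfe_{j^\dagger}$. Therefore
\begin{equation}\label{eq-Eij}
E_{i,j}w_\circ\in\C^\times\,\bfe_i\bfe_{j^\dagger},
\quad\text{and likewise}\quad
E_{j,i}\beta\in\C^\times\,\bfe_i^*\bfe_{j^\dagger}^*
\ \text{ in }W^*\cong\sS^2(V^*).
\end{equation}

\begin{lem}\label{lem-borel}
We have $\g bw_\circ=W$ and $\g b^-\beta=W^*$.
\end{lem}

\begin{proof}
Let $i\le k$ and $\bfe_i\bfe_k\ne0$. Then $i\le k^\dagger$, because
$k^\dagger<i\le k$ would force $i=k>m$ and hence $\bfe_i\bfe_k=0$. Now apply
\eqref{eq-Eij} with $j:=k^\dagger$.
\end{proof}

Set $\g a:=\{h\in\g h:\eps_j(h)=\eps_{j^\dagger}(h)\text{ for all }j\}$, so that
$\g h=\g a\oplus(\g h\cap\g k)$. Extending by zero on $\g h\cap\g k$, we
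identify $\g a^*$ with the subspace of $\g h^*$ that has basis
$\omega_1,\ldots,\omega_{m+n}$.

Taking $B_d$-invariants in \eqref{eq-SW} and using Thrall's rule, we obtain the
known decomposition
\begin{equation}\label{eq-decomp}
\sP^d(W)=\bigoplus_{\lambda\in\Hk_{m,n},\ |\lambda|=d}V_\lambda,
\qquad V_\lambda:=L_{2\lambda}^*\otimes[2\lambda]^{B_d}.
\end{equation}
The highest weights of $V_\lambda$ and of $V_\lambda^*$ are, respectively,
\begin{align*}
\hw\lambda&:=-\sum_{k=1}^m(\lambda_{m+1-k}-n)_+\,\omega_k
-\sum_{l=1}^n\lambda'_{n+1-l}\,\omega_{m+l},\\
\Gamma(\lambda)&:=\sum_{k=1}^m\lambda_k\,\omega_k
+\sum_{l=1}^n(\lambda'_l-m)_+\,\omega_{m+l}.
\end{align*}
Both families are Zariski dense in $\g a^*$, as one sees from the partitions
that contain the rectangle $(n^m)$. We label objects by the partition
$\lambda$, whereas \cite{SS} labels them by the weight $\hw\lambda$.

The invariant pairing $(b,f)\mapsto\frac1{d!}\partial_bf$ identifies $\sS^d(W)$
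with the dual of $\sP^d(W)$. By \eqref{eq-decomp}, it identifies $V_\lambda^*$
with a summand of $\sS^d(W)$.

\begin{dfn}
Let $\{v_a\}$ be a basis of $V_\lambda$ consisting of weight vectors, and let
$\{v_a^*\}$ be the dual basis of $V_\lambda^*\subseteq\sS(W)$. Set
$F_\lambda:=\sum_av_a\otimes v_a^*$. The \emph{Capelli operator} attached to
$\lambda$ is $D_\lambda:=\sfm(F_\lambda)$.
\end{dfn}

By Schur's lemma, the $D_\lambda$ form a basis of $\sPD(W)^{\g g}$, and each of
them acts on each $V_\mu$ by a scalar. Directly from the definition,
\begin{equation}\label{eq-vanish}
D_\lambda|_{V_\mu}=|\lambda|!\,\delta_{\lambda,\mu}
\quad\text{whenever }|\mu|\le|\lambda|.
\end{equation}

\section{The polynomials $c_\lambda$ and $d_\lambda$}\label{sec-main}

For $\xi\in\g a^*$, define $\mathsf j(\xi)\in\g a$ by
$\mathrm{str}(h\,\mathsf j(\xi))=\xi(h)$ for all $h\in\g a$. As in \cite{SS},
set
\[
\beta^*:=-\tfrac14(w_1+\cdots+w_m)+\tfrac12(w_{m+1}+\cdots+w_{m+n}).
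\]

\begin{dfn}
The \emph{spherical polynomial} $d_\lambda\in\sP^{|\lambda|}(\g a^*)$ is the
radial part of the $\g k$-invariant vector $F_\lambda(\cdot,\beta)\in V_\lambda$,
namely $d_\lambda(\xi):=F_\lambda(\mathsf j(\xi)\beta^*,\beta)$.
\end{dfn}

We use the coordinates $\xi=\sum_it_i\omega_i$ on $\g a^*$. The matrix
$\mathsf j(\xi)$ acts by $2t_k$ on $\bfe_k$ for $k\le m$, and by $-t_{m+l}$ on
$\bfe_{m+2l-1}$ and $\bfe_{m+2l}$. Hence
\[
\mathsf j(\xi)\beta^*=-\sum_it_iw_i.
\]
We denote the corresponding element of $W^*$ by $\eta_\xi:=-\sum_it_iw_i^*$.

\begin{lem}\label{lem-spherical}
We have $d_\lambda(\xi)=F_\lambda(w_\circ,\eta_\xi)$. Moreover, the polynomials
$d_\lambda$ for $\lambda\in\Hk_{m,n}$ are linearly independent, and in
particular nonzero.
\end{lem}

\begin{proof}
Let $\nu_a$ be the weight of $v_a$, so that $v_a^*$ has weight $-\nu_a$. Only
monomials in the $w_i^*$ survive restriction to the span of the $w_i$. Since the
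$\omega_i$ are linearly independent, at most one such monomial
$\prod_i(w_i^*)^{k_i}$ has weight $\nu_a$. The same applies to $v_a^*$ and
monomials in the $w_i$. Writing $t^{-\nu_a}:=\prod_it_i^{k_i}$, we get
\[
v_a\Big(\sum_it_iw_i\Big)=v_a(w_\circ)\,t^{-\nu_a}
\quad\text{and}\quad
v_a^*\Big(\sum_it_iw_i^*\Big)=v_a^*(\beta)\,t^{-\nu_a}.
\]
If there is no such monomial, both left hand sides vanish and we omit the index
$a$. It follows that $d_\lambda(\xi)$ and $F_\lambda(w_\circ,\eta_\xi)$ are both
equal to
\[
(-1)^{|\lambda|}\sum_av_a(w_\circ)\,v_a^*(\beta)\,t^{-\nu_a}.
\]

Exactly one index $a$ has $\nu_a=\hw\lambda$. For this index, $v_a$ spans a
$\g b$-stable line in $\sP(W)$, and $v_a^*$ spans a $\g b^-$-stable line in
$\sS(W)\cong\sP(W^*)$. By Lemmas \ref{lem-open}(ii) and \ref{lem-borel}, both
$v_a(w_\circ)$ and $v_a^*(\beta)$ are nonzero. Thus $t^{-\hw\lambda}$ occurs in
$d_\lambda$, and all other monomials of $d_\lambda$ come from weights below
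$\hw\lambda$. Given a nontrivial linear combination of the $d_\lambda$, choose
a term with $\hw\lambda$ maximal. Then $t^{-\hw\lambda}$ does not cancel.
\end{proof}

We write $\overline c$ for the top homogeneous part of a nonzero polynomial $c$.

\begin{thm}\label{thm-main}
For every $\lambda\in\Hk_{m,n}$ there is a unique $c_\lambda\in\sP(\g a^*)$
such that $D_\lambda$ acts on each $V_\mu$ by $c_\lambda(\hw\mu)$. It has degree
$|\lambda|$, and
\[
\overline c_\lambda=d_\lambda.
\]
\end{thm}

\begin{proof}
Uniqueness follows from Zariski density. Set $d:=|\lambda|$. Lemma
\ref{lem-open}(i), applied to $D_\lambda$ at the point $w_\circ$, gives an
element $u\in\bfU^d(\g b)$. Extend each $\xi\in\g a^*$ to a character of
$\bfU(\g b)$ that vanishes on $\g n^+$, and set $c_\lambda(\xi):=\xi(u)$. This
is a polynomial of degree at most $d$.

\medskip\noindent\textbf{Step 1.}
If $v$ is a highest weight vector of $V_\mu$, then
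\[
(D_\lambda v)(w_\circ)=(\check\rho(u)v)(w_\circ)=c_\lambda(\hw\mu)\,v(w_\circ).
\]
By Lemma \ref{lem-open}(ii), $v(w_\circ)\ne0$. Hence $c_\lambda(\hw\mu)$ is the
eigenvalue of $D_\lambda$ on $V_\mu$.

\medskip\noindent\textbf{Step 2.}
For $x\in\g b$ we have $\xi(x)=\eta_\xi(-xw_\circ)$. Indeed, both sides equal
$\sum_it_i\omega_i(x)$ when $x\in\g h$, and by \eqref{eq-Eij} both vanish when
$x=E_{i,j}$ with $i<j$. Therefore \eqref{eq-symbol} gives
\[
\xi(x_1\cdots x_d)=\sfs_d\big(\check\rho(x_1\cdots x_d)\big)(w_\circ,\eta_\xi)
\quad\text{for }x_1,\ldots,x_d\in\g b.
\]
Products of fewer than $d$ factors give polynomials of lower degree in $\xi$,
and do not contribute to $\sfs_d$. Thus the part of degree $d$ of
$c_\lambda(\xi)$ is
\[
\sfs_d(\check\rho(u))(w_\circ,\eta_\xi)=\sfs_d(D_\lambda)(w_\circ,\eta_\xi)
=F_\lambda(w_\circ,\eta_\xi).
\]
By Lemma \ref{lem-spherical}, this is the nonzero polynomial $d_\lambda(\xi)$.
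\end{proof}

An element $z\in\bfZ(\g g)$ acts on a highest weight vector of weight $\xi$ by a
scalar that is polynomial in $\xi$, namely its Harish-Chandra image. Let
$\mathbf I(\g a^*)$ be the algebra of restrictions of these polynomials to
$\g a^*$.

\begin{thm}\label{thm-unique}
Let $\lambda\in\Hk_{m,n}$ and $d:=|\lambda|$. Then $c_\lambda$ is the only
element $c\in\mathbf I(\g a^*)$ of degree at most $d$ such that
$c(\hw\mu)=d!\,\delta_{\lambda,\mu}$ for all $\mu\in\Hk_{m,n}$ with
$|\mu|\le d$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-abstract}, $\check\rho(\bfZ(\g g))$ is the span of the
$D_\nu$. By Zariski density, $\mathbf I(\g a^*)$ is therefore the span of the
$c_\nu$. The top parts $d_\nu$ are linearly independent, so the elements of
degree at most $d$ are spanned by the $c_\nu$ with $|\nu|\le d$. By
\eqref{eq-vanish}, $c_\lambda$ takes the stated values, and the matrix
$\big(c_\nu(\hw\mu)\big)_{|\nu|,|\mu|\le d}$, ordered by size, is triangular
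with nonzero diagonal. This gives uniqueness.
\end{proof}

\section{Comparison with the Sergeev--Veselov polynomials}\label{sec-SV}

We recall two definitions, at the parameter $\theta=\frac12$. For a partition
$\lambda$, set
\[
H(\lambda):=\prod_{(i,j)\in\lambda}
\big(\lambda_i-j+1+\tfrac12(\lambda'_j-i)\big).
\]
Suppose that $\lambda$ has at most $N$ parts. There is a unique polynomial
$P_\lambda^*(x_1,\ldots,x_N)$ of degree at most $|\lambda|$ that is symmetric in
the variables $x_i-\frac i2$ and satisfies
$P_\lambda^*(\mu)=H(\lambda)\delta_{\lambda,\mu}$ for all partitions $\mu$ with
at most $N$ parts and $|\mu|\le|\lambda|$. This is the \emph{shifted Jack
polynomial} \cite{Sa}, \cite{KnS}, \cite{OOJack}. Its value at a partition does
not depend on $N$.

The \emph{Frobenius coordinates} of $\mu\in\Hk_{m,n}$ are
\[
\mathsf F(\mu):=
\big(\mu_1,\ldots,\mu_m,(\mu'_1-m)_+,\ldots,(\mu'_n-m)_+\big)+\varrho,
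\]
where $\varrho\in\C^{m+n}$ is a fixed vector whose value plays no role here.
The \emph{shifted super Jack polynomial} $SP_\lambda^*$ is the polynomial on
$\C^{m+n}$ defined by
\begin{equation}\label{eq-SV}
SP_\lambda^*(\mathsf F(\mu))=P_\lambda^*(\mu)\quad\text{for all }\mu\in\Hk_{m,n};
\end{equation}
see \cite[Sec.~6]{SV}. Let $\Psi:\C^{m+n}\to\g a^*$ be the affine bijection with
$\Psi(\mathsf F(\mu))=\Gamma(\mu)$ for all $\mu$. The \emph{Frobenius transform}
of \cite{SS} is the map $c\mapsto c\circ\Psi$.

\begin{lem}\label{lem-stable}
The eigenvalue of $D_\lambda$ on $V_\mu$ is the same for all $m$ and $n$ such
that $\lambda,\mu\in\Hk_{m,n}$.
\end{lem}

\begin{proof}
Set $d:=|\lambda|$ and $k:=|\mu|$. The eigenvalue is zero if $k<d$, so assume
$k\ge d$. Let $\pi\in\C[S_{2d}]$ be the central idempotent of $[2\lambda]$. By
\eqref{eq-decomp} and \eqref{eq-vanish}, $D_\lambda\sfp_d=d!\,\pi\sfp_d$. Lemma
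\ref{lem-leibniz}(i) and \eqref{eq-biinv} then give $D_\lambda=\sfD(\pi)$. By
\eqref{eq-D}, the eigenvalue is the scalar by which
$\frac{k!}{(k-d)!}\sfp_k\pi\in\C[S_{2k}]$ acts on the line $[2\mu]^{B_k}$. This
description does not involve $m$ or $n$.
\end{proof}

\begin{thm}\label{thm-SV}
Let $\lambda\in\Hk_{m,n}$ and $d:=|\lambda|$. There is a unique
$c_\lambda^*\in\sP(\g a^*)$ such that
$c_\lambda^*(\Gamma(\mu))=c_\lambda(\hw\mu)$ for all $\mu\in\Hk_{m,n}$, and
\[
c_\lambda^*\circ\Psi=\frac{d!}{H(\lambda)}\,SP_\lambda^*.
\]
\end{thm}

\begin{proof}
By \eqref{eq-SV} and Zariski density, it suffices to show that
\[
c_\lambda(\hw\mu)=\frac{d!}{H(\lambda)}\,P_\lambda^*(\mu)
\]
for each $\mu\in\Hk_{m,n}$. By Lemma \ref{lem-stable}, we may check this for
$V=\C^{N|0}$ with $N$ large. Then $\hw\mu=(-2\mu_N,\ldots,-2\mu_1)$, and
$c_\lambda(\hw\mu)$ is a polynomial of degree $d$ in $\mu_1,\ldots,\mu_N$. By
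Theorem \ref{thm-abstract}, it is the eigenvalue of an element of
$\bfZ(\gl(N))$. By the classical theorem of Harish-Chandra, the eigenvalue of
such an element at the highest weight $(\xi_1,\ldots,\xi_N)$ is symmetric in
the $\xi_i-i$. Hence $c_\lambda(\hw\mu)$ is symmetric in the
$\mu_i-\frac i2$. The required equality now follows from \eqref{eq-vanish} and
the definition of $P_\lambda^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} A. Alldridge, S. Sahi, H. Salmasian, \emph{Schur $Q$-functions
and the Capelli eigenvalue problem for the Lie superalgebra $\g q(n)$},
Contemp. Math. 714, Amer. Math. Soc., 2018; arXiv:1701.03401.

\bibitem{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications
to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64
(1987), 118--175.

\bibitem{CNS} M. Cao, M. Nevins, H. Salmasian, \emph{The refined solution to
the Capelli eigenvalue problem for $\gl(m|n)\oplus\gl(m|n)$ and $\gl(m|2n)$},
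arXiv:2307.02307.

\bibitem{CW} S.-J. Cheng, W. Wang, \emph{Dualities and representations of Lie
superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem{GW} R. Goodman, N. Wallach, \emph{Symmetry, representations, and
invariants}, Grad. Texts in Math. 255, Springer, 2009.

\bibitem{HU} R. Howe, T. Umeda, \emph{The Capelli identity, the double
commutant theorem, and multiplicity-free actions}, Math. Ann. 290 (1991),
565--619.

\bibitem{Kn} F. Knop, \emph{Some remarks on multiplicity free spaces}, in:
Representation theories and algebraic geometry (Montreal, 1997), Kluwer, 1998,
301--317.

\bibitem{KnS} F. Knop, S. Sahi, \emph{Difference equations and symmetric
polynomials defined by their zeros}, Internat. Math. Res. Notices 1996, no.~10,
473--486.

\bibitem{KoS} B. Kostant, S. Sahi, \emph{The Capelli identity, tube domains,
and the generalized Laplace transform}, Adv. Math. 87 (1991), 71--92.

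\bibitem{LW} Y. Luo, Y. Wang, \emph{The Schur--Weyl duality and invariants for
classical Lie superalgebras}, arXiv:2411.17093.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford Univ. Press, 1995.

\bibitem{Mo} A. Molev, \emph{Factorial supersymmetric Schur functions and super
Capelli identities}, in: Kirillov's seminar on representation theory, Amer.
Math. Soc., 1998; arXiv:q-alg/9606008.

\bibitem{OOSchur} A. Okounkov, G. Olshanski, \emph{Shifted Schur functions},
St. Petersburg Math. J. 9 (1998), 239--300; arXiv:q-alg/9605042.

\bibitem{OOJack} A. Okounkov, G. Olshanski, \emph{Shifted Jack polynomials,
binomial formula, and applications}, Math. Res. Lett. 4 (1997), 69--78.

\bibitem{Sa} S. Sahi, \emph{The spectrum of certain invariant differential
operators associated to a Hermitian symmetric space}, in: Lie theory and
geometry, Progr. Math. 123, Birkh\"auser, 1994, 569--576.

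\bibitem{SS} S. Sahi, H. Salmasian, \emph{The Capelli problem for $\gl(m|n)$
and the spectrum of invariant differential operators}, Adv. Math. 303 (2016),
1--38; arXiv:1506.03107.

\bibitem{SSS} S. Sahi, H. Salmasian, V. Serganova, \emph{The Capelli eigenvalue
problem for Lie superalgebras}, Math. Z. 294 (2020), 359--395;
arXiv:1807.07340.

\bibitem{Se} A. N. Sergeev, \emph{The tensor algebra of the identity
representation as a module over the Lie superalgebras $\mathrm{Gl}(n,m)$ and
$Q(n)$}, Mat. Sb. 123 (1984), 422--430.

\bibitem{SV} A. N. Sergeev, A. P. Veselov, \emph{Generalised discriminants,
deformed Calogero--Moser--Sutherland operators and super-Jack polynomials},
Adv. Math. 192 (2005), 341--375; arXiv:math-ph/0307036.

\bibitem{Sh} A. Sherman, \emph{Spherical supervarieties}, Ann. Inst. Fourier 71
(2021), 1449--1492.

\end{thebibliography}
\end{document}
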